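\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ap}{ap}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{coro}{Corollary}

\title[Rognes' conjecture for local rings in rank four]
{Rognes' connectivity conjecture\\ for local rings in rank four}
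\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rognes conjectured that the common basis complex $\CB_n(R)$ of a local ring is
$(2n-4)$-connected. This is known for fields and for discrete valuation rings
with infinite residue field, but for an arbitrary local ring only when $n\le 2$.
We prove the conjecture for every commutative local ring and every $n\le 4$.
More generally, we show that $\CB_n(R)$ is $n$-connected for all $n\ge 4$, with
no hypothesis on the residue field. The main step is to show that the relations
between apartments transverse to a hyperplane over the residue field are
generated in rank at most three.
\end{abstract}

\maketitle

\section{Introduction and background}

Throughout, $R$ is a commutative local ring with maximal ideal $\m$ and residue
field $k$, and $\Lambda$ is a free $R$-module of rank $n$. The ring need not be
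Noetherian, and $k$ may be finite. This section reviews Rognes' conjecture, a
poset model for the complex that it concerns, and the relations between
apartments that control the homology of this poset in low degrees. Our aim is to
prove the conjecture up to rank four by studying these relations.

\subsection{The common basis complex}

A bar denotes reduction modulo $\m$. Direct summands of $\Lambda$ are free, and
a family of vectors is part of a basis if and only if its reduction is linearly
independent. A \emph{line} is a summand of rank one. A family of lines is
\emph{independent} if its reduction is, and a \emph{frame} of a summand $W$ is an
independent set of lines spanning $W$. We use the same letter for a line and for
a chosen generator of it.

\begin{defi}
The \emph{common basis complex} $\CB(\Lambda)$ has as vertices the proper
non-zero summands of $\Lambda$. A set of vertices is a simplex if they are all
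spanned by subsets of one frame of $\Lambda$. We write $\CB_n(R)=\CB(R^n)$.
\end{defi}

Its importance comes from the rank filtration in algebraic $K$-theory.

\begin{thm}[\cite{Ro}]\label{thmrognes}
The spectrum $K(R)$ has an exhaustive increasing filtration by spectra
$\Fil_nK(R)$, whose $n$-th quotient is the spectrum of homotopy orbits of
$\GL_n(R)$ acting on $\Sigma^\infty\Sigma\CB_n(R)$.
\end{thm}

In the same paper, Rognes conjectured that $\CB_n$ is $(2n-4)$-connected for
every ring that is local or Euclidean. Building on work of Galatius, Kupers and
Randal-Williams~\cite{GKRW}, Miller, Patzt and Wilson settled the case of fields.

\begin{thm}[\cite{MPW}]
If $R$ is a field, then $\CB_n(R)$ is $(2n-4)$-connected.
\end{thm}

The Euclidean half of the conjecture was recently disproved by Br\"uck, Miller
and Piterman~\cite{BMP}, whose counterexamples all occur in rank three or four.
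Their introduction lists the known positive cases. Besides fields, these are the
semi-local principal ideal domains with infinite residue fields, the integers for
$n\le 4$, and the Gaussian and Eisenstein integers for $n\le 3$. For a general
local ring, such as $\Z_p$ or $\Z/p^2$, the list contains only $n\le 2$.

We show that no local ring gives a counterexample in rank three or four, and that
$\CB_n(R)$ is $n$-connected for all $n\ge 4$ (theorem~\ref{mainthm}). For $n\ge5$
this is less than Rognes predicts, and we do not settle his conjecture there.

\subsection{Partial decompositions}

\begin{defi}
A \emph{partial decomposition} of $\Lambda$ is a non-empty set of proper non-zero
summands, called its \emph{members}, whose sum is direct and is a summand. They
form a poset $\PD(\Lambda)$, in which $\sigma\le\tau$ when every member of
$\sigma$ lies in a member of $\tau$.
\end{defi}

We identify a poset with its order complex. The next result is due to Br\"uck,
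Piterman and Welker; we include a proof in our setting.

\begin{prop}[\cite{BPW}]\label{propPD}
The spaces $\CB(\Lambda)$ and $\PD(\Lambda)$ are homotopy equivalent.
\end{prop}

\begin{proof}
By extending bases step by step, one sees that all the members occurring in a
chain of $\PD(\Lambda)$ are spanned by subsets of one frame. Both spaces are
therefore covered by subcomplexes indexed by the frames of $\Lambda$. Given
finitely many frames, let $\mathcal L$ be the set of proper non-zero summands
spanned by a subset of each of them. The corresponding intersections are the
simplex on $\mathcal L$ and the poset of partial decompositions with members in
$\mathcal L$. Both are empty if $\mathcal L$ is. Otherwise choose a minimal
$U\in\mathcal L$. Put $\sigma'=\sigma$ if $U$ lies in a member of $\sigma$, and
$\sigma'=\sigma\cup\{U\}$ if not. Then $\sigma\le\sigma'\ge\{U\}$ contracts the
second intersection. So both spaces are equivalent to the same nerve.
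\end{proof}

We regard the empty space as $(-2)$-connected, so that the join of an
$a$-connected and a $b$-connected space is $(a+b+2)$-connected. Attaching cones
along $(m-1)$-connected subcomplexes gives an $m$-connected inclusion. We also
use the following standard facts.

\begin{enumerate}[(A)]
\item The proper part of a product of $j$ bounded posets, each with at least two
elements, is homeomorphic to the $(j-1)$-fold suspension of the join of their
proper parts~\cite{Wa}.
\item The complex of independent sets of a matroid of rank $r$ is
$(r-2)$-connected; the infinite case follows from the finite one by taking
unions. The proper part of the lattice of partitions of an $n$-element set is
$(n-4)$-connected. See~\cite{Bj}.
\item Let $f\colon P\to Q$ be a map of posets of finite height. If
$f^{-1}(Q_{\le q})*Q_{>q}$ is $(m-1)$-connected for all $q$, then $f$ is
$m$-connected. This form of Quillen's fibre lemma~\cite{Qu} follows by building
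the mapping cylinder from $P$, adding the elements of $Q$ from the top down.
\end{enumerate}

\subsection{Relations between apartments}

We compute in the exterior algebra over $\Z$ on the set of lines, with the
derivation $\partial$ that sends each line to $1$. Finite sets of lines are
identified with monomials after choosing an order. A \emph{cycle} is an element
killed by $\partial$. For any monomials $S_1,S_2,S_3$, the Leibniz rule gives,
with suitable signs,
\begin{equation}\label{theta}
\partial(S_1S_2)\,\partial S_3\pm\partial(S_2S_3)\,\partial S_1
\pm\partial(S_1S_3)\,\partial S_2=0 .
\end{equation}

\begin{defi}
The \emph{apartment} of a frame of a summand $W$ is the formal sum of complete
flags
\[
\ap(v_1\cdots v_m)=\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,
\bigl[\spn{v_{\pi(1)}}\subset\spn{v_{\pi(1)},v_{\pi(2)}}\subset\cdots\subset W\bigr].
\]
A \emph{relation in $W$} is an integral combination of frames of $W$ killed by
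$\ap$.
\end{defi}

Let $\beta$ be a frame of $W$ and $U$ a summand of $W$. The flags passing through
$U$ contribute nothing to $\ap(\beta)$ unless a subset of $\beta$ spans $U$. If
$\beta=\gamma\alpha$ with $\gamma$ a frame of $U$, their contribution is
\begin{equation}\label{residue}
\ap(\gamma)\otimes\ap(\alpha\bmod U).
\end{equation}
For a combination $z$ of frames of $W$, write $\partial z=\sum\partial_{W'}z$,
where $W'$ has corank one in $W$ and $\partial_{W'}z$ is a combination of frames
of $W'$. By~\eqref{residue}, $z$ is a relation if and only if all the
$\partial_{W'}z$ are. In particular a cycle is a relation. The product of a
relation in $W$ by a frame of a complement of $W$ is again a relation, since the
apartment of a product is the shuffle product of the apartments.

The basic example is Manin's three-term relation $\partial(uvw)$, where
$w=u+v$~\cite{Ma}. Over $\Z$, its multiples generate all relations by a theorem
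of Bykovski\u{\i}~\cite{By,CP}, and the next syzygies were determined
in~\cite{BMPSW}. The conjecture in rank four is a statement about such syzygies.
We avoid computing them by passing to frames transverse to a hyperplane of
$\bar\Lambda$, for which it is enough to know the relations themselves.
Restricting one coordinate in this way is a familiar step in the study of
unimodular sequences~\cite{vdK}. Buildings over local rings were studied by
Scalamandre~\cite{Sc}, and buildings restricted by such a transversality
condition by Xu~\cite{Xu}.

\section{Admissible summands and their relations}

Fix an $R$-linear map $\lambda\colon\Lambda\to k$ and a submodule
$M\subset\Ker\lambda$. We assume either that $\lambda\neq0$, or that $M=\Lambda$;
we call the latter the \emph{unrestricted case}.

\begin{defi}
A summand $W$ is \emph{transverse} if $\lambda(W)\ne0$, \emph{inner} if
$W\subset M$, and \emph{admissible} if it is one or the other. We write
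$X_M(\Lambda)\subset\PD(\Lambda)$ for the subposet of partial decompositions with
admissible members.
\end{defi}

An admissible summand $W$ inherits the data $(\lambda|_W,M\cap W)$, and it has a
frame of admissible lines. We give $\Lambda/W$ the data $(\lambda,M/W)$ if $W$ is
inner, and the unrestricted data if $W$ is transverse. In both cases the
admissible summands of $\Lambda/W$ correspond to those of $\Lambda$ containing
$W$.

From now on, all lines are admissible. Let $F(W)$ be the group spanned by the
frames of $W$, and $Z(W)\subset F(W)$ the subgroup of relations. A relation in
$\Lambda$ is \emph{decomposable} if it is a sum of products $y\beta$, where
$y\in Z(W)$ for a proper admissible summand $W$, and $\beta$ is a frame of a
complement of $W$. These relations form a subgroup $N(\Lambda)$ of $Z(\Lambda)$.

\begin{prop}\label{proptop}
For $n\ge2$, the poset $X=X_M(\Lambda)$ is $(n-2)$-connected, and $H_{n-1}(X)$ is
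a quotient of $Z(\Lambda)/N(\Lambda)$.
\end{prop}

\begin{proof}
Let $B(\Lambda)\subset X$ be the poset of non-empty independent sets of lines. It
is $(n-2)$-connected by (B). Let $B^0$ be its $(n-2)$-skeleton, and let
$T(\Lambda)$ be the poset of proper non-zero admissible summands, which has
dimension $n-2$.

We show by induction on $n$ that the span map $B^0\to T(\Lambda)$ is
$(n-2)$-connected, so that $T(\Lambda)$ is $(n-3)$-connected. For $W$ of rank
$r$, the join appearing in (C) is $B(W)*T(\Lambda/W)$. Its connectivity is at
least $(r-2)+(n-r-3)+2=n-3$, as required.

Let $X^0\subset X$ consist of the partial decompositions that do not span
$\Lambda$. The span map retracts $X^0$ by deformation onto $T(\Lambda)$. We add
the spanning elements $\sigma=\{W_1,\dots,W_j\}$ in decreasing order of $j$. Each
attaches a cone along $X_{<\sigma}$, and by (A),
\[
X_{<\sigma}\cong\Sigma^{j-1}\bigl(X_{M\cap W_1}(W_1)*\cdots*X_{M\cap W_j}(W_j)\bigr).
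\]
The factors of rank one are empty. By induction on $n$, this space is therefore
$(n-3+b)$-connected, where $b$ is the number of $W_i$ of rank at least two. So
$B^0\to X$ is $(n-2)$-connected. As this map factors through $B(\Lambda)$, the
poset $X$ is $(n-2)$-connected.

Let $X^1$ be obtained from $X^0$ by adding only the frames. The other cones have
$b\ge1$, so $H_{n-1}(X^1)\to H_{n-1}(X)$ is onto. The exact sequence of the pair
$(X^1,X^0)$ reads
\[
0\to H_{n-1}(X^1)\to F(\Lambda)\xrightarrow{\ \pm\ap\ }\widetilde H_{n-2}(T(\Lambda)),
\]
and identifies $H_{n-1}(X^1)$ with $Z(\Lambda)$.

Finally, $N(\Lambda)$ is spanned by products $yv$ with $\Lambda=W\oplus v$ and
$y\in Z(W)$. Put $\sigma=\{W,v\}$. Replacing the members that lie in $W$ by their
sum retracts $X^0\cap X_{\le\sigma}$ by deformation onto a poset which the span
map embeds in $T(\Lambda)$. Since $n-2$ is the top dimension,
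$\widetilde H_{n-2}(X^0\cap X_{\le\sigma})$ injects into
$\widetilde H_{n-2}(T(\Lambda))$. Hence $yv$ comes from
$H_{n-1}(X^1\cap X_{\le\sigma})$, and it vanishes in the cone $X_{\le\sigma}$.
\end{proof}

A \emph{circuit} is a minimal dependent set of lines. Dependence is tested modulo
$\m$, so a circuit with $r+1$ elements need not lie in a summand of rank $r$;
this is the main difference from the case of a field. A \emph{cycle complementary
to} a circuit $C$ is a cycle each of whose monomials is a frame of
$\bar\Lambda/\spn{\bar C}$ after reduction. When $\bar C$ spans $\bar\Lambda$,
this just means an integer.

\begin{prop}\label{propcycles}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item Every relation in $\Lambda$ is congruent modulo $N(\Lambda)$ to a cycle.
\item Let $z\in F(\Lambda)$ be a cycle and $a$ a line. Then
$z=\sum_\gamma\partial(a\gamma)\,y_\gamma$, where each $\gamma$ is a subset of a
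frame occurring in $z$, the set $a\gamma$ is a circuit, and $y_\gamma$ is a cycle
complementary to it.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For a proper admissible summand $W$, let $L_W$ be spanned by the sets of
lines, including the empty set, that are independent modulo $\bar W$. By (B), the
complex $(L_W,\partial)$ has homology only in degree $n-\rk W$. Consider
\[
D=\bigoplus_W Z(W)\otimes L_W,\qquad
d(y\otimes\beta)=\sum_{W'}\partial_{W'}y\otimes\beta+(-1)^{\rk W}y\otimes\partial\beta,
\]
graded by $\rk W+|\beta|$. Filtering by $\rk W$ shows that $D$ is exact in
degrees less than $n$. Multiplication $\mu(y\otimes\beta)=y\beta$ is a chain map.
If $z\in Z(\Lambda)$, then $\sum_W\partial_Wz\otimes1$ is a cycle of $D$ of
degree $n-1$, hence equals $dx$ for some $x$. Then $\mu(x)\in N(\Lambda)$, and
$z-\mu(x)$ is a cycle.

(ii) A frame not containing $a$ has a unique subset $\gamma$ such that $a\gamma$
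is a circuit. So $z=a\omega+\sum_\gamma\gamma y_\gamma$. The monomials of
$\partial z$ that contain $\gamma$ add up to $\pm\gamma\,\partial y_\gamma$, so
$\partial y_\gamma=0$. Now $z-\sum\partial(a\gamma)y_\gamma$ is a cycle divisible
by $a$, and such a cycle is zero.
\end{proof}

The proof of (ii) works in any matroid. Applying it repeatedly to the
$y_\gamma$ recovers a known fact~\cite{Bj}: the cycles in $F(\Lambda)$ are
spanned by the products
\begin{equation}\label{joins}
\partial C_1\cdots\partial C_r,\qquad \textstyle\sum_i(|C_i|-1)=n,
\end{equation}
in which $C_i$ is a circuit modulo $\spn{\bar C_1,\dots,\bar C_{i-1}}$ with at
least two elements.

The unrestricted case gives an analogue of Bykovski\u{\i}'s theorem. Here and
below we use that every element of $R$ is a sum of at most two units.

\begin{prop}\label{propfull}
If $M=\Lambda$ and $n\ge3$, then $Z(\Lambda)=N(\Lambda)$.
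\end{prop}

\begin{proof}
By proposition~\ref{propcycles}, it suffices to treat $\partial C\cdot y$, with
$C$ a circuit and $y$ a complementary cycle. We use descending induction on
$|C|$.

If $|C|=n+1$, choose generators with $c_1+\dots+c_{n+1}=0$, and put $w=c_1+c_2$.
By~\eqref{theta},
\begin{equation}\label{split}
\partial C=\pm\,\partial(c_1c_2w)\,\partial(c_3\cdots c_{n+1})
\pm\partial(wc_3\cdots c_{n+1})\,\partial(c_1c_2).
\end{equation}
The first factors are relations in summands of ranks $2$ and $n-1$, so both terms
are decomposable.

If $|C|\le n$, choose $c_0\in C$ and a complement $W$ of $\spn{C\setminus c_0}$.
A line $d$ occurring in $y$ can be brought into $W$ by finitely many steps
$d\mapsto d'=d+uc$, with $u$ a unit and $c\in C\setminus c_0$. Substituting $d'$
for $d$ changes $y$ by $(d'-d)y'$, where $y'$ is a cycle complementary to the
circuit $C'=(C\setminus c)\cup\{d,d'\}$. By~\eqref{theta},
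\[
\partial C\,(d'-d)\,y'=\pm\,\partial(cdd')\,\partial(C\setminus c)\,y'\pm\partial C'\,y'.
\]
The first term is decomposable because $c,d,d'$ lie in a summand of rank two, and
the second is decomposable by induction. Doing this for each line of $y$ in turn,
we may assume that $y\in F(W)$. Then $y$ is a relation in $W$, and
$\partial C\cdot y$ is decomposable.
\end{proof}

Suppose now that $\lambda\ne0$. A \emph{move} is a relation
\begin{equation}\label{move}
\partial(waa')\,\beta=(aa'-wa'+wa)\,\beta,
\end{equation}
where $wa\beta$ is a frame, $w$ is inner, $a$ is transverse, and $a'=a+uw$ for a
unit $u$. Modulo moves, we may add multiples of the inner lines of a frame to its
transverse lines, at the cost of frames with fewer inner lines.

\begin{prop}\label{propred}
Let $\lambda\neq0$, and let $z\in Z(\Lambda)$ involve only frames with at most
$s$ inner lines. Then $z$ is a sum of moves and of products $y\beta$, where
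$\beta$ is a monomial and $y$ is a relation in a summand (possibly $\Lambda$)
whose lines are all inner or all transverse. These terms can be chosen to involve
only frames with at most $s$ inner lines.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Choose a complement $W_U$
for each inner summand $U$ of rank $s$. Modulo moves,
$z=z'+\sum_Uz_U$, where the frames of $z'$ have fewer than $s$ inner lines, and
$z_U$ is a combination of products of a frame of $U$ by a frame of $W_U$ made of
transverse lines. Only $z_U$ contributes flags through $U$ to $\ap(z)$. So
by~\eqref{residue}, $z_U$ is killed by $\ap\otimes\ap$. Since the two maps $\ap$
take values in free abelian groups, $z_U$ is a sum of products in which one
factor is a relation. In particular $z'$ is a relation, and the induction
hypothesis applies to it.
\end{proof}

\section{The main result}

We can now state the connectivity theorem. For $n=3$ and $n=4$ it is exactly
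Rognes' conjecture.

\begin{thm}\label{mainthm}
Let $R$ be a commutative local ring. Then $\CB_3(R)$ is $2$-connected, and
$\CB_n(R)$ is $n$-connected for every $n\ge4$.
\end{thm}

The statement for $n=3$ follows from propositions~\ref{propPD}, \ref{proptop}
and~\ref{propfull} and the Hurewicz theorem. For $n\ge4$ we fix $\lambda\ne0$,
and cover $\PD(\Lambda)$ by the posets $X_P(\Lambda)$, where $P$ runs through the
summands contained in $\Ker\lambda$. We show that all these posets are
$(n-1)$-connected, and that the maximal ones are $(2n-4)$-connected. Together
these two facts gain one degree of connectivity for the union. We begin with the
maximal ones.

\begin{prop}\label{propH}
Let $n\ge2$, and let $H\subset\Ker\lambda$ be a summand of rank $n-1$. Then
$X_H(\Lambda)$ is $(2n-4)$-connected.
\end{prop}

\begin{proof}
A transverse summand meets $H$ in a summand of corank one. For
$\sigma\in X_H(\Lambda)$, let $\sigma\cap H$ be the set of non-zero intersections
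of $H$ with members of $\sigma$. The subposet $Y$ on which
$\sigma\cap H\neq\emptyset$ is contractible, by $\sigma\ge\sigma\cap H\le\{H\}$.
The remaining elements are the non-empty independent sets $\alpha$ of transverse
lines. We add them in increasing order of cardinality. Each attaches a cone along
$S^{|\alpha|-2}*Y_{>\alpha}$.

If $\alpha$ is a frame of $\Lambda$, then $Y_{>\alpha}$ is the proper part of the
lattice of partitions of $\alpha$, and the join is $(2n-5)$-connected by (B). So
it suffices to show that $Y_{>\alpha}$ is contractible when $\alpha$ does not
span $\Lambda$.

Let $Y_\alpha(\Lambda)\subset Y_{>\alpha}$ consist of those $\sigma>\alpha$ in
which every transverse member contains a line of $\alpha$. Intersecting with $H$
the members that contain no line of $\alpha$ retracts $Y_{>\alpha}$ by
deformation onto $Y_\alpha(\Lambda)$. We show that $Y_\alpha(\Lambda)$ is
contractible by induction on $n$. If $\alpha=\{a\}$, it is contracted by
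\[
\sigma\ge\{a\}\cup(\sigma\cap H)\le\{a,H\}.
\]

Let $|\alpha|\ge2$. Consider first the $\sigma\in Y_\alpha(\Lambda)$ whose
transverse members do not span $\Lambda$. If $\sigma'$ is obtained by replacing
these members by their sum, then $\sigma\le\sigma'\ge\{\spn\alpha\}$, so this
subposet is contractible. The other elements are decompositions
$\sigma=\{E_1,\dots,E_j\}$ of $\Lambda$ into transverse summands, and we add them
in decreasing order of $j$. Let $\alpha_i\neq\emptyset$ be the set of lines of
$\alpha$ in $E_i$. The link of $\sigma$ is the proper part of the product of the
bounded posets
\[
\{\alpha_i\}\cup Y_{\alpha_i}(E_i)\cup\{\{E_i\}\}.
\]
We may discard the factors reduced to a point. Some $\alpha_i$ does not span
$E_i$, and then $Y_{\alpha_i}(E_i)$ is contractible by induction. By (A) the link
is contractible, so adding $\sigma$ does not change the homotopy type.
\end{proof}

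The next proposition is the main step. The argument of
proposition~\ref{propfull} does not apply to it, because the line $d+uc$ need not
be admissible. When $k=\F_2$, it is never transverse if $c$ and $d$ are.

\begin{prop}\label{proprel}
Let $\lambda\neq0$ and $n\ge4$. Then $Z(\Lambda)=N(\Lambda)$ for every submodule
$M\subset\Ker\lambda$.
\end{prop}

\begin{proof}
By proposition~\ref{propred} it suffices to treat $M=0$, where all lines are
transverse. We use induction on $n$.

\medskip
Suppose first that $n=4$. By proposition~\ref{propcycles}, we need only consider
a product~\eqref{joins}. Its $4+r$ lines reduce to points of the affine space
$\lambda=1$ of dimension three over $k$. There are at most six such points, or
seven of which three are collinear. Indeed, this is clear for $r\le2$. For $r=3$,
the circuit $C_1$ reduces to one point or to three collinear points. For $r=4$,
the circuit $C_1$ reduces to one point, and $\bar C_1\cup\bar C_2$ is collinear.

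If $k$ has $q$ elements, the affine lines joining these points therefore cover at
most
\[
\max\bigl(6+15(q-2),\ 7+18(q-2)+(q-3)\bigr)=19q-32<q^3
\]
points. So whether $k$ is finite or not, there is a transverse line $a$ whose
reduction lies on none of these affine lines. Applying
proposition~\ref{propcycles}(ii) with this $a$, we are reduced to
$\partial C\cdot y$ with $|C|=5$ or $|C|=4$.

If $|C|=5$, choose generators with $c_1+\dots+c_5=0$. Some $c_i+c_j$ is
transverse. Otherwise all the $\lambda(c_i)$ would be equal and $k$ would have
characteristic two, so their sum could not vanish. After renumbering,
\eqref{split} shows that $\partial C$ is decomposable.

If $C=\{c_1,c_2,c_3,c_4\}$, then $y$ is a sum of differences $d'-d$ of transverse
lines whose reductions lie outside $\spn{\bar C}$. Write $d\sim d'$ if
$\partial C\,(d'-d)$ is decomposable. This is an equivalence relation, and we
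must show that it has only one class. We have $d\sim d'$ in the following two
situations.

\begin{enumerate}[(a)]
\item \emph{The lines $d$, $d'$ and some $c\in C$ lie in a summand $V$ of rank
two.} Write $C=c\gamma$. Then $c^\circ=V\cap\spn\gamma$ is a line with the same
reduction as $c$, and
\[
\partial C\,(d'-d)=\partial(c^\circ\gamma)\,(d'-d)\pm(c^\circ-c)(d'-d)\,\partial\gamma .
\]
Here $\partial(c^\circ\gamma)$ is a relation in $\spn\gamma$, and
$(c^\circ-c)(d'-d)$ is a relation in $V$.

\item \emph{We have $k=\F_2$, the line $d'$ lies in both $\spn{c_1,c_2,d}$ and
$\spn{c_3,c_4,d}$, and $\bar d'=\bar d+\bar c_1+\bar c_2$.} By~\eqref{theta},
\[
\partial C\,(d'-d)=\pm\,\partial(c_1c_2dd')\,(c_4-c_3)\pm\partial(c_3c_4dd')\,(c_2-c_1),
\]
and the first factors are relations in summands of rank three. Such a $d'$ exists
for every $d$. The two summands span $\Lambda$, so their intersection is a
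summand of rank two, and its reduction is spanned by $\bar d$ and
$\bar c_1+\bar c_2=\bar c_3+\bar c_4$.
\end{enumerate}

Normalize so that $\lambda(c_i)=1$, and complete $c_1,c_2,c_3$ to a basis by a
vector $e$ with $\lambda(e)=0$. The lines $d$ in question are generated by the
vectors $e+x_1c_1+x_2c_2+x_3c_3$ for which $s=x_1+x_2+x_3$ is a unit. By (a), we
may change any one $x_i$ provided that $s$ remains a unit.

Suppose that $k\ne\F_2$. We may add $t$ to one coordinate and then subtract it
from another whenever $s+t$ is a unit. Every element of $R$ is a sum of at most
two such $t$, since $|k|\ge3$. So all $d$ with the same $s$ are equivalent, and
one further use of (a) changes $s$ to any unit. If $k=\F_2$, then (a) shows that
all $d$ with the same reduction are equivalent. Applying (b) to the three ways of
dividing $C$ into pairs connects the four possible reductions. This settles the
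case $n=4$.

\medskip
Now let $n\ge5$. Choose a summand $H\subset\Ker\lambda$ of rank $n-1$, and work
with $M=H$. Let $F^r\subset F(\Lambda)$ be spanned by the frames with at most $r$
inner lines, and let $N^r$ be spanned by those generators $y\beta$ of
$N(\Lambda)$ that lie in $F^r$. What we have to prove is that
$Z(\Lambda)\cap F^0=N^0$.

We first note that $Z(\Lambda)=N^{n-1}$. Two transverse lines $a,a'$ of a frame
span a summand meeting $H$ in a line $w$, and the move~\eqref{move} replaces
$aa'$ by $wa'-wa$. So a relation is congruent modulo moves to $\sum_aa\,y_a$,
with $a$ transverse and $y_a\in F(H)$. Taking $U=a$ in~\eqref{residue} shows that
each $y_a$ is a relation in $H$. The proposition now follows from the next claim.

\begin{claim}
For $1\le r\le n-1$, we have $N^r\cap F^{r-1}=N^{r-1}$.
\end{claim}

\noindent\emph{Proof of claim.}
Choose a complement $W_U$ in $\Lambda$ for each summand $U\subset H$ of rank $r$.
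Let $S$ be spanned by the products of a frame of some $U$ by a frame of $W_U$
made of transverse lines. Let $J$ be spanned by the moves~\eqref{move} in which
$w\beta$ has exactly $r$ inner lines. It suffices to prove the two inclusions
\begin{equation}\label{incl}
(J+S)\cap F^{r-1}\subset N^{r-1},\qquad N^r\subset N^{r-1}+J+S .
\end{equation}

For the first, form the graph whose vertices are the frames with exactly $r$
inner lines, and whose edges are the moves spanning $J$. Modulo $F^{r-1}$, a move
is the difference of its endpoints. Each component contains exactly one frame
$w_1\cdots w_r\,a_1\cdots a_{n-r}$ from $S$. Its vertices are obtained by
replacing each $a_i$ by $a_i+\sum_jx_{ij}w_j$, with $x_{ij}\in R$, and an edge
changes one $x_{ij}$ by a unit. It follows that an element of
$(J+S)\cap F^{r-1}$ is the sum of the moves along a $1$-cycle of this graph.

Each component is a Cartesian product of connected graphs, so its $1$-cycles are
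spanned by those along which at most two of the $x_{ij}$ vary. The sum of the
moves along such a $1$-cycle lies in $F^{r-1}$ and has the form $y\beta$, where
$y$ is a relation in a summand spanned by at most two inner and two transverse
lines. Since $n\ge5$, it lies in $N^{r-1}$.

For the second inclusion, take a generator $y\beta$ of $N^r$, with $y\in Z(W)$.
By proposition~\ref{propred}, applied in $W$ when $W$ is transverse, we may
assume that $y\beta$ is a move, or that the lines of $y$ are all inner or all
transverse. Moves lie in $N^{r-1}+J$. In the other cases we may assume that
$\rk W\le3$, by proposition~\ref{propfull} or by the induction hypothesis. We may
also assume that the frames of $y\beta$ have exactly $r$ inner lines.

Thus $y\beta$ is a product of factors, namely $y$ and the lines of $\beta$, each
involving only inner lines or only transverse lines. Let $U_j$ be the summands of
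the former factors and $V_i$ those of the latter, and put $U=\bigoplus U_j$. Each
$U_j\oplus V_i$ has rank at most four. Given a linear map $g\colon V_i\to U_j$,
let $x\in F(U_j\oplus V_i)$ be the product of the two corresponding factors, and
write $y\beta=\pm x\rho$. Let $x'$ be obtained from $x$ by applying $1+g$ to the
transverse factor. Then $x-x'$ is a sum of moves in $U_j\oplus V_i$ and of a
combination $x''$ of frames with fewer inner lines. Hence
\[
x\rho\equiv x'\rho+x''\rho\pmod J .
\]
If $y$ is one of the two factors of $x$, then $x''$ is a relation in
$U_j\oplus V_i\neq\Lambda$. If not, then $y$ is a factor of $\rho$. In both cases
$x''\rho\in N^{r-1}$, so we may replace $x\rho$ by $x'\rho$, which is a product
of the same kind. Finitely many such replacements carry $\bigoplus V_i$ to $W_U$,
and then the product lies in $S$. This proves~\eqref{incl}, hence the claim and
the proposition.
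\end{proof}

\begin{ex}
The hypothesis $n\ge4$ cannot be weakened. Take $R=\F_2$, $n=3$ and $M=0$. There
are four transverse lines, and they form a circuit $C$. A transverse plane
contains only two of them, so it carries no relation. Thus $N(\Lambda)=0$, while
$\partial C$ is a non-zero relation.
\end{ex}

\begin{proof}[Proof of theorem~\ref{mainthm}]
Let $n\ge4$. By proposition~\ref{proptop} in the unrestricted case,
$\PD(\Lambda)$ is simply connected. By proposition~\ref{propPD} and the Hurewicz
theorem, it suffices to show that $\widetilde H_i(\PD(\Lambda))=0$ for $i\le n$.

Let $\mathcal P$ be the poset of summands contained in $\Ker\lambda$, including
$0$, and write $X_P=X_P(\Lambda)$. The members occurring in a chain of
$\PD(\Lambda)$ are spanned by subsets of one frame. So the sum of those that are
not transverse is an element of $\mathcal P$, and it is the least $P$ for which
the chain lies in $X_P$. In particular the set of all such $P$ is a contractible
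subposet of $\mathcal P$. Therefore the double complex
\[
\bigoplus_{P_0\subsetneq\cdots\subsetneq P_s}\widetilde C_t(X_{P_0})
\]
computes the reduced homology of $\PD(\Lambda)$, and we get a spectral sequence
\[
E^1_{s,t}=\bigoplus_{P_0\subsetneq\cdots\subsetneq P_s}\widetilde H_t(X_{P_0})
\ \Longrightarrow\ \widetilde H_{s+t}(\PD(\Lambda)).
\]
By propositions~\ref{proptop} and~\ref{proprel}, $E^1_{s,t}=0$ for $t\le n-1$.
Hence $\widetilde H_i(\PD(\Lambda))=0$ for $i\le n-1$, and $H_n(\PD(\Lambda))$ is
spanned by the images of the groups $H_n(X_P)$.

Given $P\in\mathcal P$, lift $\lambda$ to a linear map $\Lambda/P\to R$. This map
is onto, so its kernel in $\Lambda$ is a summand $H\in\mathcal P$ of rank $n-1$
containing $P$. The inclusion of $X_P$ factors through $X_H$, and $H_n(X_H)=0$ by
proposition~\ref{propH}, since $n\le2n-4$.
\end{proof}

The theorem has the following consequence for the rank filtration.

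\begin{coro}
For every commutative local ring $R$, the map
$\pi_i\Fil_3K(R)\to K_i(R)$ is bijective for $i\le4$ and surjective for $i=5$.
\end{coro}

\begin{proof}
For $n\ge4$, the space $\Sigma\CB_n(R)$ is $5$-connected. Homotopy orbits
preserve connectivity, so by theorem~\ref{thmrognes} the cofibre of
$\Fil_3K(R)\to K(R)$ is $5$-connected.
\end{proof}

\begin{rem}
The spectral sequence above gives no more than $n$-connectivity from the results
proved here. To reach rank five in the same way, one would need to control
$H_n(X_P)$ for $P$ of corank two, which involves the syzygies between the
relations of proposition~\ref{proprel}.
\end{rem}

\end{document}
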